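\documentclass[prl,amsfonts,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vD}{\mathbf{D}}
\newcommand{\vN}{\mathbf{N}}
\newcommand{\vT}{\mathbf{T}}
\newcommand{\vY}{\mathbf{Y}}

\begin{document}
\title{Dynamical Vector Halos in Generalized Einstein-Aether Theory:\\ Lensing Offsets and the Bullet Cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive from the field equations the vector halos that have been proposed as the lenses of the Bullet Cluster in Generalized Einstein-Aether theory. We work in the weak-field, slow-motion limit, on the MOND branch, with a non-negative gradient term. For all couplings but one, including those of the original proposal, no such halo exists and the lensing is that of ordinary MOND. For the remaining, Maxwell-type coupling, halos exist and carry a conserved mass. With a suitable interpolating function they can match the convergence and shear of any bounded dark mass distribution at a given instant. We prove a nonlinear bound, with no symmetry assumed, which shows that a halo coasts almost rigidly when its gas is stopped. The bound extends to the Khronon theory. We also give an exact solution in which the lensing peak follows the galaxies and leaves the gas by 150 kpc in 0.15 Gyr. Vector halos repel themselves, however, and a virial inequality limits the mass of any bound one. They produce the offset dynamically, but a spherical halo as heavy as the observed lens lasts only about 0.1 Gyr.
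\end{abstract}

\maketitle

\section{Introduction}

In General Relativity, galaxies and clusters contain too little visible matter to account for their gravity. The usual remedy is dark matter. Modified Newtonian Dynamics (MOND) \cite{Milgrom,BM84} instead replaces the Poisson equation for the baryon density $\rho_b$ by
\be
\nabla\cdot\left[\mu(|\nabla\Phi|/a_0)\nabla\Phi\right]=4\pi G\rho_b ,
\label{aqual}
\ee
where $\mu(y)\simeq y$ for small $y$ and $\mu\to1$ for large $y$. Its relativistic versions include TeVeS \cite{TeVeS} and Generalized Einstein-Aether (GEA) theory \cite{GEA}. Both contain a unit timelike vector field.

The Bullet Cluster is a hard test for these theories, because its lensing peaks lie near the galaxies and away from the gas \cite{Clowe,Angus}. Recent analyses of JWST data \cite{Rih,Hernandez,Zhang,Famaey} differ on how much additional mass MOND needs there. Famaey \cite{Famaey} finds it short by a factor of two or more. The MOND models in these studies fix the potential from the present position of the matter. A relativistic theory has further fields that need not keep up with the matter, and a recent review lists the Bullet Cluster as an open challenge for such theories \cite{White}.

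Dai, Matsuo and Starkman (DMS) \cite{DMS} proposed that the GEA vector field forms halos of its own, which travel on when the gas is stopped. They showed that a chosen vector configuration moves the convergence peaks in the right way. They did not impose the vector field equation, and they left the evolution of the halos open. A history-dependent ``dark fluid'' was also suggested in \cite{ZhaoLi}.

The closest later work concerns khronon theories \cite{BlanchetMarsat}, where the vector is normal to a foliation. Flanagan \cite{Flanagan} found that the slow-motion khronon is a conserved fluid, and proved linear stability for certain symmetric stationary solutions. He also noted that generic extra couplings lead to a different limit, that of \cite{Bonetti}. Blanchet and Skordis \cite{BS} added a term that gives a viable cosmology. These papers do not follow the fluid through a nonlinear, time-dependent event.

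Can a vector halo solve the field equations, survive the loss of its gas, and be heavy enough? We answer these three questions, in the regime specified below. The classification of the GEA couplings, the realization of arbitrary lenses, the two nonlinear inequalities and the exact offset solution are, to our knowledge, new.

We first solve the vector equation and identify the only coupling that admits halos. We then derive general results on their lensing and motion. Finally we construct an exact solution and compare with the Bullet Cluster.

\section{Theory}

With $c=1$ and signature $(-,+,+,+)$, the gravitational action is \cite{GEA}
\be
\frac{1}{16\pi G}\int d^4x\sqrt{-g}\left[R+M^2{\cal F}({\cal K})+\lambda(A^\mu A_\mu+1)\right],
\ee
where
\be
\begin{split}
M^2{\cal K}={}&c_1\nabla_\mu A_\nu\nabla^\mu A^\nu+c_2(\nabla_\mu A^\mu)^2\\
&+c_3\nabla_\mu A_\nu\nabla^\nu A^\mu .
\end{split}
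\ee
Write $\nabla_\mu A_\nu=-A_\mu a_\nu+Z_{\mu\nu}$, where $a_\nu$ is the acceleration of the aether. Split the spatial tensor $Z$ into its symmetric trace-free part $\sigma$, antisymmetric part $w$ and trace $\theta$. Then
\be
M^2{\cal K}=c_1(Q-a^2),\qquad Q=\alpha\sigma^2+\beta w^2+\chi\theta^2 ,
\ee
with $\alpha=1+c_3/c_1$, $\beta=2-\alpha$ and $\chi=\alpha/3+c_2/c_1$. DMS took $\alpha=\beta=1$ and $\chi=1/3$. We define
\be
\mu(y)=1+\frac{c_1}{2}{\cal F}',\quad \epsilon=1-\mu,\quad y^2=\frac{a^2-Q}{a_0^2},
\ee
so that $\delta(M^2{\cal F})=2\epsilon\,\delta(a^2-Q)$.

Let $\eta\sim10^{-4}$ be the depth of the potential, and measure lengths in units of the size of the system. We work at leading order in $\eta$ under three assumptions, all of which DMS also made.
\begin{enumerate}
\item The couplings are fixed, and $\alpha,\beta,\chi\ge0$.
\item The field is on the MOND branch: $Q<a^2$ almost everywhere, and $0<\mu<1$ there.
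\item The system is isolated, weak and slow. Metric perturbations and $a_0$ are $O(\eta)$. Velocities and time derivatives are at most $O(\eta^{1/2})$. The aether is at rest at infinity.
\end{enumerate}
DMS further took $A^i=O(\eta)$ and $h_{0i}=0$. We assume neither.

Suppose first that $\alpha$ and $\chi$ are not both zero. Since $a=O(\eta)$, any part of $A^i$ larger than $O(\eta)$ must have $Q=0$. If $\alpha>0$, that part is a conformal Killing vector of flat space. If $\alpha=0<\chi$, it has neither curl nor divergence. In both cases it vanishes, because it decays at infinity. Hence $A^i=B^i=O(\eta)$.

We use Poisson gauge, with $h_{00}=-2\Phi$, $h_{ij}=-2\Psi\delta_{ij}$, $h_{0i}=\zeta_i$ and $\partial_i\zeta_i=0$. We take $B$ and $\zeta$ to be $O(1/r)$, with gradients $O(1/r^2)$. Put $n_{ij}=\partial_{[i}\zeta_{j]}$ and $e_{ij}=\partial_{(i}\zeta_{j)}$. To leading order $a_i=\partial_i\Phi$ and $Z_{ij}=\partial_iB_j+n_{ij}$. The Lagrangian, multiplied by $16\pi G$, is
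\be
n^2+2(\nabla\Psi)^2-4\nabla\Phi\cdot\nabla\Psi+M^2{\cal F}-16\pi G\rho_b\Phi .
\label{lag}
\ee
The equations for $B$ and $\zeta$ state that, for all variations,
\be
\int n\cdot\delta n=2\int\epsilon\,(\alpha\sigma+\beta w+\chi\theta\,\mathbf 1)\cdot\delta Z .
\ee
Choose in turn $(\delta B,\delta\zeta)=(B,\zeta)$, $(0,\zeta)$ and $(-\zeta,\zeta)$. These give $\delta Z=Z$, $n$ and $-e$. With $\|\cdot\|$ the $L^2$ norm, we obtain
\be
\|n\|^2=2\!\int\!\epsilon Q=2\beta\!\int\!\epsilon\,w\cdot n=-2\alpha\!\int\!\epsilon\,\sigma\cdot e .
\label{three}
\ee
The gauge condition makes $e$ trace-free and gives $\|e\|=\|n\|$. Average the last two expressions with weights $\alpha/2$ and $\beta/2$, and apply the Cauchy--Schwarz inequality:
\be
\|n\|^2=\alpha\beta\!\int\!\epsilon(w\cdot n-\sigma\cdot e)
\le\Big(2\alpha\beta\!\int\!\epsilon^2Q\Big)^{1/2}\|n\| .
\ee
Because $\alpha\beta\le1$, this gives $\|n\|^2\le2\int\epsilon^2Q$. The first equality in (\ref{three}) then yields
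\be
\int\mu(1-\mu)\,Q\;d^3x\le0 ,
\ee
and so $Q=0$. Varying $\Psi$ and $\Phi$ in (\ref{lag}) now gives $\Psi=\Phi$ and equation (\ref{aqual}).

\emph{Unless $c_3=-c_1$ and $c_2=0$, there are no vector halos. At each instant the lensing potential is the MOND potential of the baryons.}

In particular, the configuration $Q=p(\nabla\Phi)^2$ of DMS is not a solution for any $0<p<1$. For their point-mass field $B_j\propto\hat r_j$ this can be seen directly. With their metric the vector equation is $\partial_i(\epsilon\,\partial_iB_j)=0$, whereas $\partial_i(\epsilon\,\partial_i\hat r_j)=-2\epsilon\hat r_j/r^2$.

We turn to the remaining case, $c_3=-c_1$ and $c_2=0$. Here $M^2{\cal K}=\frac12c_1H_{\mu\nu}H^{\mu\nu}$, with $H_{\mu\nu}=2\partial_{[\mu}A_{\nu]}$. Setting $\rho_A=-\lambda/8\pi G$, the exact vector equation and stress tensor are
\begin{align}
&\nabla_\mu(\epsilon H^{\mu\nu})=4\pi G\rho_AA^\nu ,\label{maxwell}\\
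&T_{\mu\nu}=\rho_AA_\mu A_\nu+\frac{4\epsilon H_{\mu\kappa}H_\nu{}^\kappa+M^2{\cal F}g_{\mu\nu}}{16\pi G}.
\end{align}
These describe charged dust coupled to nonlinear electrodynamics. For linear ${\cal F}$ the correspondence is due to Jacobson and Mattingly \cite{JM}.

A potential flow now costs no gradient energy, so we can allow $A^i=v^i=O(\eta^{1/2})$. Then $A_0=-(1+\Phi+v^2/2)$ and
\be
H_{0i}=\partial_tv_i+\partial_i(\Phi+v^2/2).
\ee
The MOND branch requires $H_{ij}=O(\eta)$. At that order (\ref{maxwell}) gives $\partial_i(\epsilon H_{ij})=0$. Multiplying by a decaying potential for $H_{ij}$ and integrating gives $\int\epsilon H_{ij}H_{ij}=0$. Thus $\vv=\nabla S$, $Q$ is negligible, and $a_i=H_{0i}$.

At order $\eta^{3/2}$ the spatial equation is
\be
\partial_i(\epsilon H_{ij})=\partial_t(\epsilon a_j)+4\pi G\rho_Av_j .
\ee
It determines the small $H_{ij}$, provided that its right side has no divergence. At order $\eta$ only the dust term of $T_{\mu\nu}$ sources the metric, so $\Psi=\Phi=\Phi_b+\Phi_A$. Here $\Phi_b$ and $\Phi_A$ are the Newtonian potentials of $\rho_b$ and $\rho_A$. The complete leading-order system is
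\begin{align}
&\va=\nabla\Xi,\qquad \Xi=\partial_tS+\tfrac12v^2+\Phi ,\label{bern}\\
&\nabla\cdot\vD=4\pi G\rho_A,\qquad \vD=\epsilon(a/a_0)\,\va ,\label{gauss}\\
&\partial_t\rho_A+\nabla\cdot(\rho_A\vv)=0 .\label{cont}
\end{align}
This is the system that Flanagan \cite{Flanagan} obtained for the khronon. When $S=0$ it reduces to (\ref{aqual}).

We define $\vN=\va-\vD=\mu\va$ and $\Phi_*=\Xi-\Phi_A$. The gradient of (\ref{bern}) becomes
\be
\partial_t\vv+\vv\cdot\nabla\vv=\nabla\Phi_*-\nabla\Phi_b ,\qquad \nabla^2\Phi_*=\nabla\cdot\vN .
\label{euler}
\ee
Every halo is therefore the MOND ``phantom'' halo of a fictitious source $\rho_*=\nabla\cdot\vN/4\pi G$. It is accelerated only by the Newtonian field of the mismatch $\rho_b-\rho_*$. DMS assigned such a source to each halo by hand. Here it evolves with the field.

\section{Method}

Since $\Psi=\Phi$, the convergence is
\be
\kappa=(\Sigma_b+\Sigma_A)/\Sigma_{\rm cr},
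\ee
where $\Sigma_b$ and $\Sigma_A$ are the projections of $\rho_b$ and $\rho_A$, and $\Sigma_{\rm cr}$ is the critical surface density. The shear follows from $\kappa$ as in General Relativity. We first ask which $\rho_A$ can occur.

Let $D_{\max}$ be the supremum of $D(a)=\epsilon a$. By (\ref{gauss}), any region ${\cal R}$ obeys
\be
\Big|\int_{\cal R}\rho_A\,d^3x\Big|\le\frac{D_{\max}}{4\pi G}\,{\rm Area}(\partial{\cal R}).
\label{ceiling}
\ee
This is the maximum halo acceleration of Brada and Milgrom \cite{Brada}. We see that it survives arbitrarily far from equilibrium.

The restriction disappears for Bekenstein's interpolating function \cite{TeVeS},
\be
\mu_B=\frac{\sqrt{1+4y}-1}{\sqrt{1+4y}+1},\qquad \va=\vD+\frac{D\,\vD}{a_0}.
\label{muB}
\ee
(It must be modified at Solar System accelerations, which do not arise here.) Let $\rho$ be any bounded density of compact support. The fields $\vD\in L^2\cap L^3$ with $\nabla\cdot\vD=4\pi G\rho$ form a closed affine space. It is not empty, since it contains the Newtonian field of $\rho$. On this space the functional
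\be
\int\left(\frac{D^2}{2}+\frac{D^3}{3a_0}\right)d^3x
\ee
is continuous, coercive and strictly convex, so it has a unique minimizer. Varying $\vD$ by a curl shows that $\vD+D\vD/a_0$ is curl-free. It is therefore a gradient $\nabla\Xi$, and (\ref{gauss}) holds with $\rho_A=\rho$. For any $S$, equations (\ref{bern}) and (\ref{cont}) then only fix $\partial_tS$ and $\partial_t\rho_A$.

\emph{With $\mu=\mu_B$, every bounded, compactly supported mass distribution, with any potential flow, is admissible initial data for a vector halo.} DMS suggested that shear might distinguish vector halos from dark matter. For this theory no lensing map of a single epoch can do so.

We next ask whether a halo holds together. From now on we consider solutions with $\rho_A\ge0$ of compact support and mass $M_A$, with $\vv$ Lipschitz, and with $\Xi=O(1/r)$ and $\va=O(1/r^2)$. The baryons may move in any way. Our argument uses the relative energy method of continuum mechanics \cite{Dafermos}, which needs a convex energy.

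Suppose that $a$ stays in a range $[0,a_1]$ on which $D(a)$ and $N(a)$ both increase. This is no restriction for $\mu_B$. For the DMS function $\mu=y/\sqrt{1+y^2}$ it means $a<0.78a_0$. Then $V(\vD)=\int_0^DN\,dD$ is convex, with gradient $\vN$. Define $\vT=\vD-\nabla\Phi_A$ and
\be
U=\frac{1}{4\pi G}\int\left[V(\vD)+\tfrac12T^2\right]d^3x .
\ee
The field $\vT$ has no divergence, so it is orthogonal to gradients. Also $\vN+\vT=\nabla\Phi_*$. Hence
\be
\dot U=\frac{1}{4\pi G}\int\nabla\Phi_*\cdot\partial_t\vD=-\int\Phi_*\,\partial_t\rho_A .
\label{Udot}
\ee
Let a bar denote values at $t=0$. Convexity of $V$ and of $T^2/2$ gives, in the same way,
\be
U-\bar U\ge\int\frac{\nabla\bar\Phi_*\cdot(\vD-\bar\vD)}{4\pi G}=-\int\bar\Phi_*(\rho_A-\bar\rho_A).
\label{convex}
\ee

Take any reference path $\vY(t)$ with $\vY(0)=0$, and use coordinates that move with it. The velocity is then $\vu=\vv-\dot\vY$, and (\ref{euler}) acquires a term $-\ddot\vY$. Consider
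\be
E=\tfrac12\int\rho_Au^2+U-\bar U+\int\bar\Phi_*(\rho_A-\bar\rho_A).
\ee
By (\ref{convex}), $E\ge\frac12\int\rho_Au^2$. By (\ref{cont}), (\ref{euler}) and (\ref{Udot}), the self-force $\nabla\Phi_*$ cancels from $\dot E$, leaving
\be
\dot E=\int\rho_A\vu\cdot\mathbf f,\qquad \mathbf f=\nabla\bar\Phi_*-\nabla\Phi_b-\ddot\vY .
\ee
Let $\gamma(t)$ be the mass-weighted rms of $\mathbf f$, and $u_0$ that of $\vu$ at $t=0$. Then $\dot E\le(2EM_A)^{1/2}\gamma$. The rms of $\vu$ is thus at most $u_0+\int_0^t\gamma$.

Let $\Delta(t)$ be the rms distance of the halo elements from the places they would occupy if carried rigidly along $\vY$. One more integration gives
\be
\Delta(t)\le u_0t+\int_0^t(t-s)\,\gamma(s)\,ds .
\label{persist}
\ee
\emph{The deformation of a halo is bounded by the mismatch between the present baryonic field and the field that would have held it in its initial shape.} No symmetry or small amplitude was assumed. For $u_0=0$ the bound is attained at leading order in $t$.

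Equation (\ref{persist}) controls the lensing directly. For any weight $\varphi$ on the sky, the aperture mass $\int\varphi\Sigma_A$ differs from that of the rigidly carried halo by at most $M_A\Delta\sup|\nabla\varphi|$.

As a special case, start with a uniformly moving spherical halo in equilibrium with its baryons, and let $\vY$ continue at that velocity. Then $\nabla\bar\Phi_*=\bar\vN$ equals the initial baryonic field inside the halo, and decreases outside it. If $|\nabla\Phi_b|$ never exceeds $g$, then $\gamma\le2g$ and
\be
\Delta(t)\le g\,t^2 ,
\label{gt2}
\ee
whatever happens to the gas.

The argument extends to the Khronon theory with a quadratic mass term. There Eqs.~(3.5), (3.13), (3.15a) and (3.16) of \cite{BS} give our system with (\ref{gauss}) replaced by $\nabla\cdot\vD-k^2\Xi=4\pi G\rho_A$, for a constant $k$. Let $(\nabla^2-k^2)\Phi_k=4\pi G\rho_A$. Redefine $\vT=\vD-\nabla\Phi_k$, and add $k^2(\Xi-\Phi_k)^2/2$ to the integrand of $U$. Equations (\ref{Udot}) and (\ref{convex}) then hold between their outer members, with $\Xi-\Phi_k$ in place of $\Phi_*$. The leftover potential $\Phi_A-\Phi_k$ has kernel $-G(1-e^{-kr})/r$, so its gradient is at most $GM_Ak^2/2$. It enters $\mathbf f$ twice, at times $0$ and $t$. Hence (\ref{persist}) holds in that theory with $\gamma$ replaced by $\gamma+GM_Ak^2$.

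Finally we return to GEA and ask how heavy a bound halo can be. We drop the condition that $D(a)$ increases, and assume instead that
\be
N/D^2\ \text{is a non-decreasing function of }a .
\label{cond}
\ee
Its limit at $a=0$ is $1/a_0$, so $N\ge D^2/a_0$. The condition holds for the functions in common use. The ratio $a_0N/D^2$ is $1$ for $\mu_B$, and $1+y$ for $\mu=y/(1+y)$. For the DMS function it is $\sqrt{1+y^2}\,(y+\sqrt{1+y^2})^2$. For the function of \cite{RAR} it is $(e^z-1)^2/z^2$, with $z^2=N/a_0$.

Let $I=\frac12\int\rho_Ar^2$. From (\ref{cont}) and (\ref{euler}),
\be
\ddot I=\int\rho_A\left[v^2+\vx\cdot(\va-\nabla\Phi_A)-\vx\cdot\nabla\Phi_b\right].
\ee
Put $L(a)=\int_0^aD\,da$. Since $\va$ is a gradient,
\be
4\pi G\rho_Aa_j=\partial_i(D_ia_j-L\,\delta_{ij}).
\ee
Integrate this against $x_j$, and do the same for $\nabla\Phi_A$. Using $\|\vD\|^2-\|\nabla\Phi_A\|^2=\|\vT\|^2$, we find
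\be
4\pi G\int\rho_A\,\vx\cdot(\va-\nabla\Phi_A)=\int\left(P+\tfrac12T^2\right),
\ee
where $P=3L-aD-D^2/2$. With $a=D+N$ one has $dP=2D\,dN-N\,dD$, and therefore
\be
d(P-DN)=D^3\,d(N/D^2)\ge0 .
\ee
Thus $P\ge DN\ge D^3/a_0$.

Let $m(r)$ be the halo mass inside radius $r$. The mean radial component of $\vD$ on that sphere is $Gm/r^2$. By Jensen's inequality, the mean of $D^3$ is at least $(Gm/r^2)^3$. Altogether,
\be
\ddot I\ge\frac{G^2}{a_0}\int_0^\infty\frac{m(r)^3}{r^4}\,dr-\int\rho_A\,\vx\cdot\nabla\Phi_b\,d^3x .
\label{virial}
\ee
Static spherical halos with $\mu=\mu_B$ give equality, so the coefficient is sharp.

\emph{If $I$ stays bounded, the first term in (\ref{virial}) cannot exceed the second on time average, whatever the shape or internal motion of the halo.} In particular, a seed with no baryons cannot remain bound. If it did, half its mass would stay inside a fixed radius, and $\ddot I$ would have a positive lower bound.

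\section{Model and Result}

We now give a solution in which the offset develops from a concentric initial state. Take a uniform gas sphere of density $\rho_g$ and radius $R_g$, whose center follows a prescribed path $\vY_g(t)$. We do not model the ram pressure that sets this path. Inside the sphere
\be
\nabla\Phi_b=\Omega^2(\vx-\vY_g),\qquad \Omega^2=4\pi G\rho_g/3 .
\ee
Let the halo be spherical about a point $\vY(t)$ and lie inside the gas. Then $\nabla\Phi_*=\vN$ is radial and $D=Gm/r^2$. By (\ref{cont}), $m$ is constant on each moving shell. Equation (\ref{euler}) separates exactly into
\be
\ddot\vY=-\Omega^2(\vY-\vY_g),\qquad \ddot r=N-\Omega^2r .
\label{shell}
\ee
The same separation is known for electrons in a harmonic trap \cite{Dobson}.

The shells are at rest relative to $\vY$ if $N=\Omega^2r$, which is the MOND relation. For $\mu=\mu_B$ and a halo of radius $b$, this gives
\be
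\rho_A=\frac{5\Omega}{8\pi G}\sqrt{\frac{a_0}{r}},\qquad
\Sigma_A(0)=\frac{5\Omega\sqrt{a_0b}}{2\pi G}.
\ee
The projected density falls from its central value as the square root of the distance, while that of the gas is smooth. So $\kappa$ has a maximum exactly at $\vY(t)$. A test galaxy at the center of the halo obeys the first of equations (\ref{shell}), and stays on this maximum.

Let the gas and halo move together until $t=0$, when the gas loses a velocity $\delta v$. Their separation is then
\be
|\vY-\vY_g|=\frac{\delta v}{\Omega}\sin\Omega t .
\label{offset}
\ee
Ordinary MOND gives no offset at all for these baryons.

The vector field must also be regular outside the halo, where $\rho_A=0$. There (\ref{euler}) describes motion in the known potential $\Phi_b-\Phi_*$, and we start from a uniform $\vv$. Outside the halo $N=\Omega^2b^5/r^4$, so the Hessian of $\Phi_*$ is everywhere at least $-4\Omega^2$. That of $\Phi_b$ is at most $\Omega^2$, and both are bounded. Along a flow line the symmetric matrix $J_{ij}=\partial_iv_j$ obeys
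\be
\dot J+J^2=\nabla\nabla(\Phi_*-\Phi_b)\ge-5\Omega^2 .
\ee
Its eigenvalues are bounded above, and bounded below by $-\sqrt5\,\Omega\tan(\sqrt5\,\Omega t)$. We therefore have a solution of (\ref{bern})--(\ref{cont}) in all of space for $0\le t<\pi/(2\sqrt5\,\Omega)$, as long as the halo stays inside the gas.

For numbers we use $a_0=3700\ {\rm km^2\,s^{-2}\,kpc^{-1}}$, $R_g=600$ kpc and $\rho_g=1.6\times10^5M_\odot\,{\rm kpc}^{-3}$. This puts $6\times10^{12}M_\odot$ of gas within a projected 100 kpc, as in the model of DMS, and gives $\Omega=1.7\ {\rm Gyr}^{-1}$. We take $b=300$ kpc and $\delta v=1000\ {\rm km\,s^{-1}}$.

The solution is then valid for 0.3 Gyr, and the offset at $t=0.15$ Gyr is 150 kpc. DMS placed their halos 150 and 200 kpc from the gas. With their distances, $\Sigma_{\rm cr}=3.1\times10^9M_\odot\,{\rm kpc}^{-2}$. The peak convergence is $0.17$, of which the halo supplies $0.11$.

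The offset does not depend on the gas being uniform or staying rigid. In the model of \cite{Famaey}, the two largest positive gas components have peak Newtonian fields of $0.33a_0$ and $0.18a_0$. With $g=0.5a_0$, equation (\ref{gt2}) gives $\Delta\le44$ kpc after 0.15 Gyr. This is less than a third of the distance by which the gas falls behind.

The amplitude is a different matter. Within $R=300$ kpc of the main brightest galaxy, the projected lensing mass is about $3.5\times10^{14}M_\odot$, and the baryons supply about $4.6\times10^{13}M_\odot$ \cite{Famaey,Rih}. A vector halo would have to supply $M_p=3\times10^{14}M_\odot$, so that $GM_p/R^2=3.9a_0$.

For the DMS interpolating function, $D_{\max}=0.30a_0$. By (\ref{ceiling}), a cylinder of radius $R$ and half-length $\ell$ along the line of sight holds at most $D_{\max}R(\ell+R/2)/G$. Holding even half of $M_p$ requires $\ell\ge1.8$ Mpc. No history of the vector field can then make a compact lens of this mass.

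With $\mu_B$ the lens can be realized, but it does not last. For an estimate we take the halo and baryons to be spherical, with $g=0.5a_0$. An isothermal deprojection gives $m(R)=2M_p/\pi=1.9\times10^{14}M_\odot$. For any $\mu$ that satisfies (\ref{cond}), a shell enclosing this mass obeys, while $r\le R$,
\be
\ddot r\ge\Gamma\frac{R^3}{r^3},\qquad \Gamma=\frac{G^2m^2}{a_0R^4}-g=5.6a_0 .
\ee
Let $r_0$ be the least radius during a stay inside $R$, reached at $t=0$. Integrating once gives $\dot r^2\ge\Gamma R^3(r_0^{-2}-r^{-2})$, and so $\frac12d^2(r^2)/dt^2\ge\Gamma R^3/r_0^2$. Hence
\be
R^2\ge r^2\ge r_0^2+\frac{\Gamma R^3t^2}{r_0^2}\ge2|t|\sqrt{\Gamma R^3}.
\ee
The whole stay lasts at most $\sqrt{R/\Gamma}=0.12$ Gyr, whatever the initial velocity.

Asymmetry and internal motion do not remove the difficulty. Suppose that $Gm(r)/r=(1650\ {\rm km\,s^{-1}})^2$, the value just found, from 100 kpc to an edge at 1.5 Mpc. By (\ref{virial}), such a halo can stay bound only if $\vx\cdot\nabla\Phi_b$ reaches $(1900\ {\rm km\,s^{-1}})^2$. The main gas component of \cite{Famaey}, centered on the halo, provides at most $(950\ {\rm km\,s^{-1}})^2$.

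\section{Conclusion}

We have replaced the assumed vector halos of DMS by solutions of the field equations. Their particular configuration is not a solution, and their couplings admit no halo. Their physical picture is nevertheless realized for the Maxwell-type coupling, and only for that one. There the vector field carries its own conserved mass and, for a suitable $\mu$, can imitate any dark matter lens at one instant. It coasts with the galaxies when the gas is stopped, as the khronon also does.

The same equations limit the mass. Cold dark matter binds itself, whereas a GEA vector halo pushes itself apart and must be held by baryons. A lens as heavy as the Bullet Cluster is either excluded by (\ref{ceiling}) or, for the profiles considered here, a transient.

Several things remain open. We have not proved existence in time for general initial data; the inequalities apply to any solution while it is regular. They also require $\rho_A\ge0$, which can fail in asymmetric MOND equilibria \cite{Milgrom86}. We have not treated the cosmological background, the branch $Q>a^2$, or nonzero $\alpha$ and $\chi$ as small as $\eta$.

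Nor have we solved the collision of two halos or fitted the observed map. Flow lines of a regular vector field cannot overtake one another on a symmetry axis. Two halos that meet head-on therefore cannot pass through each other, as DMS assumed, without forming a singularity. If the solution is continued as multi-stream dust, (\ref{persist}) and (\ref{virial}) still hold, because their proofs use only mass conservation and the acceleration (\ref{euler}). That continuation is an addition to the theory, and a simulation of the full merger would need it or some substitute.

\begin{thebibliography}{99}
\bibitem{Milgrom} M. Milgrom, Astrophys. J. {\bf 270}, 365 (1983).
\bibitem{BM84} J. Bekenstein and M. Milgrom, Astrophys. J. {\bf 286}, 7 (1984).
\bibitem{TeVeS} J. D. Bekenstein, Phys. Rev. D {\bf 70}, 083509 (2004).
\bibitem{GEA} T. G. Zlosnik, P. G. Ferreira and G. D. Starkman, Phys. Rev. D {\bf 75}, 044017 (2007).
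\bibitem{Clowe} D. Clowe {\it et al.}, Astrophys. J. {\bf 648}, L109 (2006).
\bibitem{Angus} G. W. Angus, H. Y. Shan, H. S. Zhao and B. Famaey, Astrophys. J. {\bf 654}, L13 (2007).
\bibitem{Rih} G. Rihtar\v{s}i\v{c} {\it et al.}, arXiv:2601.22245.
\bibitem{Hernandez} X. Hernandez, arXiv:2604.10811.
\bibitem{Zhang} D. Zhang {\it et al.}, arXiv:2606.19454.
\bibitem{Famaey} B. Famaey, arXiv:2605.10022.
\bibitem{White} F. Lelli {\it et al.}, arXiv:2612.15663.
\bibitem{DMS} D.-C. Dai, R. Matsuo and G. Starkman, arXiv:0806.4319.
\bibitem{ZhaoLi} H. Zhao and B. Li, arXiv:0804.1588.
\bibitem{BlanchetMarsat} L. Blanchet and S. Marsat, Phys. Rev. D {\bf 84}, 044056 (2011).
\bibitem{Flanagan} \'E. \'E. Flanagan, arXiv:2302.14846.
\bibitem{Bonetti} M. Bonetti and E. Barausse, Phys. Rev. D {\bf 91}, 084053 (2015).
\bibitem{BS} L. Blanchet and C. Skordis, arXiv:2404.06584.
\bibitem{JM} T. Jacobson and D. Mattingly, Phys. Rev. D {\bf 64}, 024028 (2001).
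\bibitem{Brada} R. Brada and M. Milgrom, arXiv:astro-ph/9812117.
\bibitem{Dafermos} C. M. Dafermos, Arch. Ration. Mech. Anal. {\bf 70}, 167 (1979).
\bibitem{RAR} S. S. McGaugh, F. Lelli and J. M. Schombert, Phys. Rev. Lett. {\bf 117}, 201101 (2016).
\bibitem{Dobson} J. F. Dobson, Phys. Rev. Lett. {\bf 73}, 2244 (1994).
\bibitem{Milgrom86} M. Milgrom, Astrophys. J. {\bf 306}, 9 (1986).
\end{thebibliography}

\end{document}
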